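# Wright–Fisher hidden Markov models under arbitrary sampling designs: uniform forgetting and efficient estimation of selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a multi-type Wright–Fisher diffusion with mutation and selection, observed through individuals sampled at arbitrary times. We prove a Harnack inequality for the filtering kernel whose constant does not depend on the sampling times, the sample sizes or the data. The filter therefore forgets its initial law at one exponential rate for all designs. We determine the posterior variance of the frequencies up to constants, for every design and every data set. We then prove efficiency of maximum likelihood and a Bernstein–von Mises theorem for selection and mutation parameters. For genic selection with known mutation rates, these hold along every sequence of designs for which a consistent estimator exists. The proofs start from an algebraic fact: the weights of the exact neutral filter are strongly Rayleigh.

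## 1. Introduction

### The model

Let $\Delta$ be the probability simplex in $\mathbb R^d$, $d\ge2$. Let $\alpha\in(0,\infty)^d$ be the mutation rates, $\theta=\sum_i\alpha_i$ and $\pi=\mathrm{Dir}(\alpha)$. Put $D=\sum_i x_i\partial_i$ and $L_i=x_i\partial_i^2+\alpha_i\partial_i$. The neutral Wright–Fisher generator and its carré du champ are
$$
\mathcal A=\tfrac12\Big(\sum_iL_i-D(D+\theta-1)\Big),\qquad \Gamma(f,g)=\sum_ix_i\,\partial_if\,\partial_ig-(Df)(Dg).
$$
We write $\Gamma(f)=\Gamma(f,f)$.

Selection is described by a polynomial $W$, which is linear for genic selection and quadratic for diploid selection. The signal $X$ has generator $\mathcal A+\frac12\Gamma(W,\cdot)$. It is reversible for the law proportional to $e^W\pi$, and is stationary unless stated otherwise. By Girsanov's theorem, its law on $[0,t]$ given $X_0$ has density
$$
\exp\Big\{\tfrac12W(X_t)-\tfrac12W(X_0)-\int_0^tU(X_s)\,ds\Big\},\qquad U=\tfrac12\mathcal AW+\tfrac18\Gamma(W), \tag{1}
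$$
with respect to the neutral law.

A **design** is any finite list of times $t_1\le\dots\le t_n$, with repetitions allowed. Given $X$, the observations $Y_j$ are independent, with $\mathbb P(Y_j=i\mid X)=X_{t_j,i}$. We write $n(B)=\#\{j:t_j\in B\}$.

Constants $c,C>0$ depend only on $d$, on positive upper and lower bounds for the $\alpha_i$, and on a bound for $\|W\|_{C^2(\Delta)}$. **They never depend on the design or the data.** For vectors of counts and of gamma variables, $|\cdot|$ is the sum of the coordinates; $\|\cdot\|$ is the Euclidean norm.

### Previous results

The neutral filter is a finite mixture of Dirichlet laws [6, 15, 11]. Malgieri, Ascolani, Giordano and Ruggiero [13] proved posterior concentration and a Bernstein–von Mises theorem for the latent frequencies. They assume neutrality, known parameters, a fixed grid of times and growing samples at each time. They leave open growing grids, sparse counts, irregular designs, and the learning of mutation and selection.

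For parameter estimation, Sant, Jenkins, Koskela and Spanò [16] proved efficiency of maximum likelihood and Bayes estimators of selection when a two-type path is observed continuously and without error. The general theory for hidden Markov models [2, 7, 8] treats a fixed, time-homogeneous sampling scheme.

That theory and the classical filter stability theorems [1, 12] use a mixing constant for the transition between consecutive observations. For Wright–Fisher observations at spacing $h$, this constant is exponentially small in $1/h$. Whiteley [19] obtains Wasserstein contraction for arbitrary data by propagating log-concavity. His argument needs affine drift and a constant diffusion coefficient.

### New results

For data $y=(y_j)$ and $s<t$, define
$$
Q_{s,t}(x,B)=\mathbb E\Big[\mathbf 1_B(X_t)\prod_{s<t_j\le t}X_{t_j,y_j}\,\Big|\,X_s=x\Big].
$$
The filter started from a law $\mu$ at time $0$ is $\Pi_t^\mu=\mu Q_{0,t}/\mu Q_{0,t}(\Delta)$.

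**Theorem 1 (uniform Harnack inequality).** For every design, all data, all $x,x'\in\Delta$ and all Borel sets $B,B'$,
$$
Q_{s,t}(x,B)\,Q_{s,t}(x',B')\le e^{C(1+1/(t-s))}\,Q_{s,t}(x,B')\,Q_{s,t}(x',B). \tag{2}
$$
Consequently, for all initial laws $\mu,\nu$ and all $t\ge1$,
$$
\big\|\log(d\Pi_t^\mu/d\Pi_t^\nu)\big\|_\infty\le Ce^{-ct}.
$$

Define the **effective sample size** at time $t$ by
$$
N(t)=\min\big\{r\in\{1,2,\dots\}:\ n\big((t-1/r,\,t+1/r)\big)\le r\big\}.
$$

**Theorem 2 (posterior uncertainty).** For every design, all data and every $t$,
$$
\frac c{N(t)}\le\sum_{i=1}^d\operatorname{Var}\big(\sqrt{X_{t,i}}\ \big|\ Y=y\big)\le\frac C{N(t)}.
$$

A single sample of size $n$ at time $t$ gives $N(t)=n$, the scale found in [13]. One individual every $h\le1$ time units gives $N(t)\asymp h^{-1/2}$, and hence posterior spread $h^{1/4}$.

For parameter estimation, let $W=\sum_l\sigma_lw_l$, where the $w_l$ are polynomials that, together with $1$, are linearly independent on $\Delta$. Let $\mathcal U\subseteq\{1,\dots,d\}$ index the unknown mutation rates. The parameter $\vartheta=(\sigma,(\alpha_i)_{i\in\mathcal U})$ ranges over a compact convex set $\Theta\subset\mathbb R^q$ on which all $\alpha_i>0$. The true value $\vartheta_0$ is an interior point. Write $\ell$ for the log-likelihood of $Y$ and $\mathcal I$ for its Fisher information matrix.

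Let $T$ be the number of **occupied** intervals $(m,m+1]$, $m\in\mathbb Z$, meaning those that contain a sampling time. We use two conditions on a sequence of designs.

- **(R)** Either $\alpha_i>1$ on $\Theta$ for all $i\in\mathcal U$, or the number of distinct sampling times per unit interval is bounded. In both cases the sample sizes and spacings are otherwise arbitrary.
- **(D$_r$)** For some fixed $\varepsilon>0$, at least $\varepsilon T$ occupied intervals contain at least $r$ sampled individuals.

In the next theorem and its proof, constants may also depend on the parametric model and on the bounds in these conditions.

**Theorem 3 (efficient estimation).** There is an integer $r$, depending only on the model, such that the following hold under $\mathbb P_{\vartheta_0}$ along any designs satisfying (R), (D$_r$) and $T\to\infty$. Here $\mathcal I=\mathcal I(\vartheta_0)$.

1. We have $cT\,\mathrm{Id}\preceq\mathcal I\preceq CT\,\mathrm{Id}$, and the model is locally asymptotically normal.
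2. Every maximum likelihood estimator satisfies $\mathcal I^{1/2}(\hat\vartheta-\vartheta_0)=\mathcal I^{-1/2}\nabla\ell(\vartheta_0)+o_P(1)\Rightarrow\mathcal N(0,\mathrm{Id})$.
3. For any continuous prior density on $\Theta$ that is positive at $\vartheta_0$, the total variation distance between the posterior and $\mathcal N(\hat\vartheta,\mathcal I^{-1})$ tends to $0$ in probability.

For genic selection with known mutation rates one may take $r=1$, so both conditions hold automatically. Conversely, if (R) holds and $T$ does not tend to infinity, no estimator is consistent on $\Theta$.

Some condition like (R) is needed for part 1. A mutation rate below $1$ can be read off a continuous path once the path hits the boundary [10, 16], so its information per unit time is unbounded over designs. We do not treat unknown rates $\alpha_i\le1$ under unboundedly dense sampling. The time scale, that is, the population size, is assumed known throughout.

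The last theorem is the structural fact behind the others. A polynomial is **stable** if it does not vanish when all its variables have positive imaginary part. A law on $\mathbb Z_+^d$ with a stable generating polynomial is called **strongly Rayleigh** [5].

**Theorem 4 (structure of the filter).** Let $W=0$, and let $\sum_k\omega_k\,\mathrm{Dir}(\alpha+k)$ be the filter at time $t$, with the weights given by the recursion of [15]. Then $(\omega_k)$ is strongly Rayleigh. For $0<\epsilon<1/2$, all but $\epsilon$ of its mass lies in a box of side
$$
C\big(\sqrt{N(t)\log(1/\epsilon)}+\log(1/\epsilon)\big).
$$

This explains the concentration of weights noticed in [6] and used for pruning in [11]. Liggett and Vandenberg-Rodes [20] proved that the one-dimensional block-counting process of Kingman's coalescent preserves stability. We borrow their use of a product formula.

Section 2 proves that the likelihood polynomials are stable and deduces a concavity property. Section 3 shows that they involve about $N(t)$ ancestral lineages. Section 4 combines these facts into an entropy inequality, modelled on the HWI inequality of Otto and Villani [14]. Section 5 proves Theorems 1 and 2, and Section 6 proves Theorem 3. In Sections 2–4 we take $W=0$.

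## 2. Stable polynomials

Let $\mathcal S$ be the set of nonzero stable polynomials with nonnegative coefficients. We use three published facts.

- **(P1)** The class of polynomials that are stable or zero is closed under real translations, positive rescaling of variables, setting a variable to a real value, and limits of bounded degree [4].
- **(P2)** If $p\in\mathcal S$ has degree $m$, then $p^H(z_0,z)=z_0^mp(z/z_0)$ is stable [5, Theorem 4.5].
- **(P3)** Let $\gamma_j$ be $a+j$, $1/(a)_j$ or $e^{-aj^2}$, where $a>0$ and $(a)_j$ is the rising factorial. The linear map $z^k\mapsto\gamma_{k_i}z^k$ preserves stability in any number of variables. These are classical Pólya–Schur multiplier sequences, and the multivariate statement follows from the symbol criterion of [4].

They have two consequences for $p\in\mathcal S$.

**(P4)** *The sequences in (P3) may be applied to the total degree: $z^k\mapsto\gamma_{|k|}z^k$ preserves $\mathcal S$.* Indeed, $p(-sz)=(-s)^mp^H(-1/s,z)$ is stable in $(s,z)$. Apply (P3) in the variable $s$ and set $s=-1$.

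**(P5)** *The polynomial $p$ is log-concave on $(0,\infty)^d$. If all $\operatorname{Re}z_j>0$, then $p(z)\ne0$ and $\operatorname{Re}(\partial_ip/p)(z)\ge0$.* By homogeneity, $p^H$ has no zero whose coordinates all lie in one open half-plane bounded by a line through $0$. For $x>0$, real $v$ and nonreal $s$, the coordinates of $(1,x+sv)/s$ lie in such a half-plane. So $s\mapsto p(x+sv)$ has only real zeros, which gives log-concavity. The right half-plane gives $p(z)\neq0$. Factoring $p$ in the variable $z_i$ then gives the last claim.

Define a linear map by $\mathcal Bz^k=x^k/\prod_i(\alpha_i)_{k_i}$, and put $\mathcal C=\mathcal B\mathcal S$. By (P3), $\mathcal C\subseteq\mathcal S$. We let $P_h=e^{h\mathcal A}$ act on polynomials in $d$ free variables. On restriction to $\Delta$, this is the neutral semigroup.

**Proposition 5.** The class $\mathcal C$ is preserved by multiplication by $x_i$ and by $P_h$ for $h\ge0$.

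*Proof.* On monomials one checks that
$$
x_i\mathcal B=\mathcal B\,z_i(\alpha_i+z_i\partial_i),\qquad L_i\mathcal B=\mathcal B\,\partial_i,\qquad D\mathcal B=\mathcal BD. \tag{3}
$$
The first identity and (P3) give the first claim. The other two give
$$
P_h\mathcal B=\mathcal B\exp\Big\{\frac h2\Big(\sum_i\partial_i-D(D+\theta-1)\Big)\Big\}.
$$
For $s\ge0$, the operator $e^{s\sum\partial_i}$ is translation by $(s,\dots,s)$, so it preserves $\mathcal S$. By (P4) and rescaling, so does $e^{-sD(D+\theta-1)}$. Apply the Lie product formula on polynomials of bounded degree, and then (P1). The limit is nonzero because a matrix exponential is invertible. ∎

Log-concavity in $x$ is not enough for our purposes. We need it in the coordinates $\sqrt x$, in which $\Gamma$ is a multiple of the squared gradient on the sphere.

**Lemma 6.** There is a constant $A\ge1$ such that, for every $a\in\mathcal C$, the function $\log a(x)+A\sum_i\log x_i$ is concave in $u=(\sqrt{x_1},\dots,\sqrt{x_d})\in(0,\infty)^d$.

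*Proof.* Write $a=\sum_ka_kx^k=\mathcal Bg$ with $g\in\mathcal S$, and fix $x>0$. Let $K$ have law proportional to $a_kx^k$, and put $m_i=\mathbb EK_i=x_i\partial_ia/a$. The $(i,j)$ entry of the Hessian in $u$, multiplied by $u_iu_j$, equals
$$
4\operatorname{Cov}(K_i,K_j)-2\delta_{ij}(m_i+A).
$$
It therefore suffices to prove
$$
\operatorname{Cov}(K)\preceq\operatorname{diag}(m_i/2+C). \tag{4}
$$

*Cumulants.* By (P5), $\partial_ia/a$ has nonnegative real part on the polydisc $|z_j-x_j|<x_j$. By Carathéodory's inequality, its modulus on the polydisc of half these radii is at most three times its value at $x$. Hence $s\mapsto m_i(x_1e^{s_1},\dots,x_de^{s_d})$ is bounded by $Cm_i(x)$ on a fixed complex neighbourhood of $0$. Its derivatives at $0$ are joint cumulants of $K$. By Cauchy's estimates,
$$
\text{every joint cumulant of order at most 3 that involves }K_i\text{ is }O(m_i). \tag{5}
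$$

*A second use of stability.* By (3), $e^{\sum v_iL_i}a=\mathcal B[g(\cdot+v)]$. The polynomial $g(z+v)$ is stable in $(z,v)$. By (P3) and (P1), the polynomial $v\mapsto(e^{\sum v_iL_i}a)(x)$ belongs to $\mathcal S$. Its log-concavity at $v=0$ gives
$$
\big(L_iL_ja/a-(L_ia/a)(L_ja/a)\big)_{i,j}\preceq0.
$$
Put $R_i=K_i(K_i+\alpha_i-1)$. Direct computation gives $x_iL_ia/a=\mathbb ER_i$ and
$$
x_ix_jL_iL_ja/a=\mathbb E[R_iR_j]-\delta_{ij}\,\mathbb E[R_i(2K_i+\alpha_i-2)].
$$
Together with (5), this yields
$$
\operatorname{Cov}(R)\preceq\operatorname{diag}\big(2m_i^3+C(1+m_i)^2\big). \tag{6}
$$

*Linearization.* Write $R_i=-m_i^2+(2m_i+1)K_i+E_i$, where $E_i=(K_i-m_i)^2+(\alpha_i-2)K_i$. By (5), $\operatorname{Cov}(K_j,E_i)=O(m_i)$ for all $i,j$. For $v\in\mathbb R^d$, expanding the variance and using (6) gives
$$
\operatorname{Var}(v\cdot K)-C\|v\|^2\le\operatorname{Var}\Big(\sum_i\frac{v_iR_i}{2m_i+1}\Big)\le\sum_iv_i^2\Big(\frac{m_i}2+C\Big).
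$$
This is (4). ∎

## 3. The number of ancestral lineages

Fix the design and the data. Let $a_t(x)$ and $b_t(x)$ be the probabilities, given $X_t=x$, of the data at times $\le t$ and at times $>t$. By reversibility, each is obtained from $1$ by applying operators $P_h$ and multiplications by coordinates. We use this recursion to define them as polynomials in $d$ free variables. By Proposition 5, $a_t,b_t\in\mathcal C$.

The posterior law of $X_t$ is
$$
\rho_t=F_t\,\pi/Z,\qquad F_t=a_tb_t,
$$
where the likelihood $Z$ does not depend on $t$.

Write $a_t=\sum a_kx^k$ and $b_t=\sum b_lx^l$. Let $(K^-,K^+,X)$ have joint law $a_kb_l\,x^{k+l}\pi(dx)/Z$, and put $K=K^-+K^+$. We add a subscript $t$ when needed. Then:

- $X\sim\rho_t$;
- given $(K^-,K^+)$, the law of $X$ is $\mathrm{Dir}(\alpha+K)$;
- given $X=x$, the vectors $K^\pm$ are independent, and $|K^-|$ and $|K^+|$ have means $Da_t/a_t$ and $Db_t/b_t$.

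On the interior of $\Delta$, define
$$
m_i=x_i\partial_i\log F_t,\qquad M=\sum_im_i,\qquad G=\Gamma(\log F_t)=\sum_i\frac{(m_i-Mx_i)^2}{x_i}.
$$
Thus $m_i(x)=\mathbb E[K_i\mid X=x]$.

**Lemma 7.** With $N=N(t)$,
$$
\sup M\le CN,\qquad \mathbb E\frac1{1+|K|}\le\frac CN,\qquad \int G\,d\rho_t\le CN.
$$

*Proof.* **Step 1: a death process.** Between sampling times, $\partial_ta_t=\mathcal Aa_t$ and $\partial_tb_t=-\mathcal Ab_t$. For a function $\psi$ on the integers, let $\psi(D)$ multiply $x^k$ by $\psi(|k|)$. Since $\mathcal A$ is symmetric in $L^2(\pi)$,
$$
\begin{aligned}
\frac d{dt}\mathbb E\psi(|K_t^-|)&=\frac1Z\int\big(\psi(D)\mathcal Aa_t-\mathcal A\psi(D)a_t\big)\,b_t\,d\pi\\
&=\mathbb E\Big[\lambda_t(K^-_t)\big(\psi(|K_t^-|-1)-\psi(|K_t^-|)\big)\Big],
\end{aligned}
$$
where
$$
\lambda_t(k)=\tfrac12\sum_{i:k_i\ge1}k_i(k_i+\alpha_i-1)\,\mathbb E[X_i^{-1}\mid K^-=k].
$$
At a sampling time, the law of $|K^-|$ shifts up by the number of individuals sampled. So $|K_t^-|$ has the one-time laws of a death process with immigration at the times $t_j$. Its death rate in state $m$ is an average of $\lambda_t(k)$ over $|k|=m$.

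We have $X_i\le1$. For $k_i\ge1$ we also have
$$
\mathbb E[X_i^{-1}\mid K^-=k,K^+=l]=\frac{\theta+|k|+|l|-1}{\alpha_i+k_i+l_i-1}.
$$
Hence, using conditional independence given $X$,
$$
c|k|^2\le\lambda_t(k)\le\tfrac12|k|\big(\theta+|k|+\sup Db_t/b_t\big). \tag{7}
$$

**Step 2: the upper bound.** By (7) and Jensen's inequality, $\mu(s)=\mathbb E|K_s^-|$ satisfies $\mu'\le-c\mu^2$ between sampling times. The function $\nu(s)=\mu(s)-n((t-h,s])$ is continuous on $(t-h,t]$ and satisfies $\nu'\le-c\nu^2$ where it is positive. Therefore
$$
\frac{\int(Da_t)\,b_t\,d\pi}{\int a_t\,b_t\,d\pi}=\mu(t)\le n((t-h,t])+\frac Ch .
$$
This argument applies unchanged if $b_t$ is replaced by any monomial and $b_s$, $s<t$, is defined by the backward recursion. By Bernstein approximation, nonnegative combinations of monomials are dense among nonnegative continuous functions on $\Delta$. This gives the first inequality below, and time reversal gives the second:
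$$
\sup\frac{Da_t}{a_t}\le n((t-h,t])+\frac Ch,\qquad \sup\frac{Db_t}{b_t}\le n([t,t+h))+\frac Ch. \tag{8}
$$
Taking $h=1/N$ gives $\sup M\le CN$. In particular $\mathbb E|K|\le CN$.

**Step 3: the lower bound.** We may assume $N\ge2$. Let $h$ be the larger of $1/N$ and the $N$-th smallest of the distances $|t_j-t|$. By minimality of $N$, we have $1/N\le h\le2/N$. Moreover,
$$
n((t-h,t+h))\le N\le n([t-h,t+h]).
$$
One of $[t-h,t]$ and $(t,t+h]$ contains at least $N/2$ individuals. Suppose it is the first; the other case is the same with $K^+$ and reversed time.

For $s\in(t-h,t)$, apply (8) with the interval $[s,t+h)$ to get $\sup Db_s/b_s\le CN$. By (7), the death rate in each state $m\le N$ is at most $CNm$. The usual monotone coupling shows that our process dominates a population of $\lceil N/2\rceil$ individuals that arrive at their sampling times and die independently at rate $CN$. Since $h\le2/N$, the variable $|K_t^-|$ stochastically dominates $\mathrm{Bin}(\lceil N/2\rceil,c)$. Finally, $\mathbb E(1+\mathrm{Bin}(m,p))^{-1}\le1/((m+1)p)$.

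**Step 4: the gradient.** By conditional Jensen,
$$
\int G\,d\rho_t\le\mathbb E\Big[\sum_iK_i^2/X_i-|K|^2\Big].
$$
For $k_i\ge1$ we have $k_i^2/(\alpha_i+k_i-1)\le k_i+C$. Given $K=k$, the bracket therefore has mean at most $(|k|+C)(|k|+\theta)-|k|^2\le C(1+|k|)$. Now use Step 2. ∎

*Proof of Theorem 4.* Discard the data after time $t$, so that $b_t=1$. The filter weights are the law of $K_t^-$. Indeed, on the normalized monomials $x^k/\int x^kd\pi$, the operator $\mathcal A$ acts as the death process of [15], with rates $k_i(|k|+\theta-1)/2$.

If $a_t=\mathcal Bg$, then $\omega_k\propto g_k/(\theta)_{|k|}$. By (P4), $\sum\omega_kz^k$ is stable. Setting all variables but one equal to $1$ shows that each $K_i^-$ has a real-rooted generating polynomial. So it is a sum of independent Bernoulli variables. Its mean is at most $CN(t)$ by (8). Bernstein's inequality and a union bound finish the proof. ∎

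## 4. An entropy inequality

Fix $t$, and write $\rho=\rho_t$, $F=F_t$ and $N=N(t)$.

### Moving away from the boundary

When some $\alpha_i$ is small, $\rho$ can put substantial mass extremely close to the boundary. We handle this by a coupling.

Given $K$, write $X=\gamma/|\gamma|$ with independent $\gamma_i\sim\mathrm{Gamma}(\alpha_i+K_i)$. Replace each $\gamma_i<1$ by an independent uniform variable on $[1,2]$. Call the resulting vector $\hat\gamma$, and put $V=|\hat\gamma|$ and $\hat X=\hat\gamma/V$.

For a $\mathrm{Gamma}(\beta)$ law, the mass of $(0,1)$ is at most $2e^2/\beta$ times the density at any point of $[1,2]$. Also $\max(1,|\gamma|)\le V\le|\gamma|+2d$. Given $K$, both $1/V$ and $\log(V/|\gamma|)$ therefore have mean at most $C/(1+|K|)$. With Lemma 7, these observations give
$$
\mathrm{Law}(\hat X)\le C\rho,\quad \hat X_i\ge\frac1V,\quad \mathbb EV\le CN,\quad \mathbb E\frac1V+\mathbb E\log\frac V{|\gamma|}\le\frac CN. \tag{9}
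$$

### Using concavity

Put $\tilde F=F\prod_ix_i^{2A}$, and define $\tilde m_i,\tilde M,\tilde G$ from $\tilde F$ as before. Then
$$
\tilde M\ge1+M,\qquad \tilde G\le2G+C\sum_ix_i^{-1}. \tag{10}
$$
By Lemma 6, $\log\tilde F$ is concave in $\sqrt x$.

For interior points $x,\xi\in\Delta$, put $u=\sqrt x$, $v=\sqrt\xi$ and $\delta(x,\xi)=\|u-v\|$. The tangent inequality at $u$, and the identity $2u\cdot(v-u)=-\delta^2$, give
$$
\begin{aligned}
\log\tilde F(\xi)-\log\tilde F(x)&\le2\sum_i\frac{\tilde m_i(x)-\tilde M(x)x_i}{u_i}(v_i-u_i)+2\tilde M(x)\,u\cdot(v-u)\\
&\le2\sqrt{\tilde G(x)}\;\delta-\tilde M(x)\,\delta^2.
\end{aligned}\tag{11}
$$

By conditional Jensen, $\int(1+M)^{-1}d\rho\le\mathbb E(1+|K|)^{-1}$. Thus Lemma 7, (9) and (10) give
$$
\mathbb E\big[N/\tilde M(\hat X)+\tilde G(\hat X)/N\big]\le C.
$$
So there is an interior point $x^\circ$ with $\tilde M(x^\circ)\ge cN$ and $\tilde G(x^\circ)\le CN$. Adding (11) for the pairs $(x^\circ,\xi)$ and $(\xi,x^\circ)$ yields
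$$
\delta(x^\circ,\xi)^2\le C\,\frac{N+\tilde G(\xi)}{N^2}\qquad\text{for every interior }\xi. \tag{12}
$$

**Proposition 8.** Suppose $t$ is not a sampling time. Let $\rho\propto F\pi$ and $\rho'\propto F'\pi$ be the posterior laws of $X_t$ for two data sets on the same design. Put
$$
J=\mathrm{KL}(\rho\|\rho')+\mathrm{KL}(\rho'\|\rho),\qquad I=\int\Gamma\big(\log(F/F')\big)\,d(\rho+\rho').
$$
Then $J\le C(1+\sqrt I)$.

*Proof.* Both $F$ and $F'$ are strictly positive on $\Delta$, and $J=\int\log(F/F')\,d(\rho-\rho')$. By symmetry it suffices to bound $\int\log F\,d(\rho-\rho')$.

Construct $(X,\hat X,V)$ from $\rho$, and independently construct $(X',\hat X',V')$ from $\rho'$. Both satisfy (9) with the same $N$, because $N$ depends only on the design. The functions $m_i,M,G,\tilde G$ below always refer to $F$.

The triangle inequality for $\Gamma^{1/2}$, and Lemma 7 for $\rho'$, give $\int G\,d\rho'\le2I+CN$. Hence
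$$
\mathbb EG(\hat X')+\mathbb E\tilde G(\hat X')\le C(N+I). \tag{13}
$$
Since $F$ has nonnegative coefficients, $\log F$ is convex in the variables $\log x_i$. Therefore
$$
\log F(x)-\log F(\xi)\le\sum_im_i(x)\log(x_i/\xi_i). \tag{14}
$$
We pass from $X$ to $X'$ in three steps.

*From $X$ to $\hat X$.* We have $X_i/\hat X_i\le V/|\gamma|$. By (14), Lemma 7 and (9),
$$
\mathbb E[\log F(X)-\log F(\hat X)]\le CN\,\mathbb E\log(V/|\gamma|)\le C.
$$

*From $\hat X$ to $\hat X'$.* Let $\delta=\delta(\hat X,\hat X')\le\sqrt2$. By (12) and (13),
$$
(\mathbb E\delta^2)^{1/2}\le C\min\{1,\sqrt{N+I}/N\}.
$$
The inequality $\log s\le2(\sqrt s-1)$ gives $\log(\hat X_i'/\hat X_i)\le2\delta\sqrt V$. With (11), it follows that
$$
\log F(\hat X)-\log F(\hat X')\le C\delta\Big(\sqrt{\tilde G(\hat X')}+\sqrt V\Big).
$$
The expectation is at most $C\sqrt{N+I}\,\min\{1,\sqrt{N+I}/N\}$. This is at most $C$ if $I\le N$, and at most $C\sqrt I$ otherwise.

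*From $\hat X'$ to $X'$.* We have $\log(\hat X_i'/X_i')\le\mathbf 1_{\{\gamma_i'<1\}}\log(2/\gamma_i')$. If $\gamma_i'<1$, then $\hat X_i'\le2/V'$. Since $m_i\le Mx_i+\sqrt{Gx_i}$, on this event
$$
m_i(\hat X')\le C\Big(N/V'+\sqrt{G(\hat X')/V'}\Big).
$$
Condition on $K'$, on $\hat\gamma'$, and on the set of replaced coordinates. A replaced $\gamma_i'$ then has its gamma law restricted to $(0,1)$, under which $\log(2/\gamma_i')$ has bounded mean. By (14), (9), (13) and Cauchy–Schwarz,
$$
\mathbb E[\log F(\hat X')-\log F(X')]\le C+C\sqrt{(N+I)/N}\le C(1+\sqrt I).
$$
Adding the three bounds proves the proposition. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

First let $W=0$. We work on the time interval $[0,\tau]$.

**Step 1: entropy comes down from infinity.** Take two data sets on the same design that agree at all times after $0$. For $t>0$ they have the same $b_t$. Their posterior laws $\rho_t,\rho_t'$ evolve by the same Markov kernels $Q_{s,t}(x,d\xi)\,b_t(\xi)/b_s(x)$. By the data processing inequality, $J(t)$ is nonincreasing.

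Put $f=\log(a_t/a_t')$. Between sampling times,
$$
\partial_tf=\mathcal Af+\Gamma(\log a_t,f)-\tfrac12\Gamma(f).
$$
Also $\mathcal A(a_tf)=f\mathcal Aa_t+a_t\mathcal Af+\Gamma(a_t,f)$. By symmetry of $\mathcal A$,
$$
\frac d{dt}\int f\,a_tb_t\,d\pi=-\frac12\int\Gamma(f)\,a_tb_t\,d\pi .
$$
Exchanging the data sets and adding the normalized identities gives $dJ/dt=-I/2$.

By Proposition 8, $dJ/dt\le-cJ^2$ whenever $J\ge C$. Integrating gives, at every nonsampling time $t>0$,
$$
J(t)\le C(1+1/t), \tag{15}
$$
however large $J$ is initially.

**Step 2: cross-ratios.** Keep only the data in $(0,\tau]$. Add $R$ individuals at time $0$, with count vector $k$, and $R$ individuals at time $\tau$, with count vector $l$. Write $Q=Q_{0,\tau}$. The likelihood is
$$
Z_{kl}=\iint x^k\,\xi^l\,Q(x,d\xi)\,\pi(dx).
$$
Choose a nonsampling time $t\in(\tau/3,2\tau/3)$, and let $\rho_{kl}$ be the posterior density of $X_t$. Then $Z_{kl}\rho_{kl}$ is a function depending on $k$ times a function depending on $l$. So, for count vectors $k,k',l,l'$ of total $R$,
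$$
\log\frac{Z_{kl}Z_{k'l'}}{Z_{kl'}Z_{k'l}}=\log\frac{\rho_{k'l}}{\rho_{kl}}+\log\frac{\rho_{k'l}}{\rho_{k'l'}}-\log\frac{\rho_{k'l}}{\rho_{kl'}}
$$
at every point of $\Delta$.

Integrate against $\rho_{k'l}$. The first relative entropy is bounded by (15), and the second by its time reversal. The third is nonnegative and is subtracted. Thus
$$
Z_{kl}Z_{k'l'}\le e^{C(1+1/\tau)}Z_{kl'}Z_{k'l},
$$
with a constant independent of $R$.

By linearity in each of the four monomials and Bernstein approximation, they may be replaced by arbitrary nonnegative continuous functions. The kernel $Q$ preserves continuity. Letting the two functions at time $0$ concentrate at $x$ and $x'$ gives
$$
Qg(x)\,Qg'(x')\le e^{C(1+1/\tau)}\,Qg'(x)\,Qg(x') \tag{16}
$$
for continuous $g,g'\ge0$. It follows for all bounded Borel $g,g'\ge0$. This is (2) for $W=0$.

**Step 3: selection and forgetting.** For $\tau\le1$, the density (1) lies in $[e^{-C},e^C]$. So (16) holds with selection, with a larger $C$. For $\tau>1$, apply (16) on $[0,1]$ to the functions $Q_{1,\tau}g$ and $Q_{1,\tau}g'$.

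Let $H$ bound the constant in (2) for all $t-s\ge1$. Each kernel $Q_{m,m+1}$ has diameter at most $\log H$ in Hilbert's projective metric. By Birkhoff's theorem [3, 12], it contracts this metric by the factor $\tanh(\frac14\log H)<1$. Positive kernels never expand the metric. For probability measures, the metric dominates the supremum of the absolute log-density ratio. This proves the second assertion. ∎

### Conditional mixing

Given any subcollection of the data, the signal is a Markov process. Its transition over an interval of length at least $1$ has the form $\mathsf M(x,d\xi)=Q(x,d\xi)\beta(\xi)/Q\beta(x)$. By (16), $\mathsf M(x,\cdot)\le H\,\mathsf M(x',\cdot)$. Therefore:

**(M)** *Given any subcollection of the data, each transition of the signal over at least one time unit contracts total variation by the factor $\varrho=1-1/H<1$. By reversibility, the same holds backwards in time.*

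### Proof of Theorem 2

First let $W=0$. By (12), $\mathbb E\,\delta(x^\circ,\hat X)^2\le C/N$. Also
$$
\delta(X,\hat X)^2\le\sum_i|X_i-\hat X_i|\le4d/V.
$$
With (9), this gives $\mathbb E\,\delta(x^\circ,X)^2\le C/N$, which proves the upper bound.

For the lower bound, let $v(\beta)$ be the variance of the square root of a $\mathrm{Gamma}(\beta)$ variable. It is positive and continuous, and tends to $1/4$ at infinity. If $X=\gamma/|\gamma|\sim\mathrm{Dir}(\beta_1,\dots,\beta_d)$, independence of $X$ and $|\gamma|$ gives
$$
\sum_i\operatorname{Var}\sqrt{X_i}=\frac{\sum_iv(\beta_i)-v(\beta_0)}{\beta_0-v(\beta_0)},\qquad\beta_0=\sum_i\beta_i.
$$
The numerator is positive for finite parameters, since the left side is. It remains positive when some $\beta_i=\infty$, because $d\ge2$. By compactness it is at least $c$ on $[\min_i\alpha_i,\infty]^d$. Conditioning on $K$, the posterior variance is therefore at least $c\,\mathbb E(1+|K|)^{-1}$. This is at least $c/N$ by Jensen's inequality and Lemma 7.

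Now allow selection, indicated by a superscript $W$. By (1), $b_t^W=Q^W_{t,t+1}b_{t+1}^W$ is within a factor $C$ of $Q^0_{t,t+1}b^W_{t+1}$. By (16), the ratio of the latter to $b_t^0=Q^0_{t,t+1}b^0_{t+1}$ varies over $\Delta$ by a factor at most $H$. The same argument applies to the data before time $t$. The data at time $t$ contribute a common factor, and $e^W$ is bounded above and below. Hence
$$
c\rho_t^0\le\rho_t^W\le C\rho_t^0,
$$
and the two variances are comparable. ∎

## 6. Proof of Theorem 3

We follow the missing-information method of [2, 8], with (M) in place of their one-step mixing assumption. As in Sweeting [17], asymptotic normality comes from uniform control of the observed information. The treatment of maximum likelihood follows Ibragimov and Has'minskii [9]. All estimates are uniform in $\vartheta\in\Theta$. We write $\pi_\vartheta$ for the stationary law.

### 6.1 Smoothness in the parameter

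Call a family of random elements **regular** if, for every $p<\infty$, there are $\delta,C>0$ with the following property. For each member $\xi$ and each $\vartheta\in\Theta$, the likelihood ratio $\eta\mapsto(d\mathbb P_\eta/d\mathbb P_\vartheta)(\xi)$ extends to a holomorphic map from the complex ball $\|\eta-\vartheta\|<\delta$ into $L^p(\mathbb P_\vartheta)$, with norm at most $C$.

Functions of regular elements are regular, by conditional expectation. The single variable $X_0$ is regular, and the reciprocal of its explicit likelihood ratio satisfies the same bounds.

**Lemma 9.** The following families are regular:

1. the vectors $(X_{\tau_0},\dots,X_{\tau_m})$ with $0=\tau_0<\dots<\tau_m=1$ and $m$ bounded;
2. the pairs $(X_0,X_g)$, for all integers $g\ge1$;
3. the path $(X_s)_{0\le s\le1}$, if $\alpha_i>1$ on $\Theta$ for all $i\in\mathcal U$.

*Proof.* (1) We use the standard construction of a neutral transition from $x$ over time $h$ ([18]; see also [13, Section 2.1]). Run the death process with rates $k(k+\theta-1)/2$ from infinity for time $h$. Allocate the survivors multinomially according to $x$, obtaining counts $k_i$. Then normalize independent $\mathrm{Gamma}(\alpha_i+k_i)$ variables.

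Record all the holding times, the counts and the gamma variables. When $\alpha$ changes to $\alpha'$, the holding times contribute the likelihood ratio
$$
\prod_{k\ge1}(1+\epsilon_k)e^{-\epsilon_kE_k},\qquad\epsilon_k=\frac{\theta'-\theta}{k+\theta-1},
$$
where the $E_k$ are independent standard exponentials. For small complex $\epsilon_k$, the $k$-th factor has mean $1$ and absolute $p$-th moment
$$
\frac{|1+\epsilon_k|^p}{1+p\operatorname{Re}\epsilon_k}=1+O(|\epsilon_k|^2).
$$
So the product converges, and is holomorphic and bounded in $L^p$.

A $\mathrm{Gamma}(\beta)$ variable contributes $(\gamma/\beta)^z/\mathbb E(\gamma/\beta)^z$, where $z=\alpha_i'-\alpha_i$. For small $z$ this is bounded in $L^p$, uniformly in $\beta\ge\min_i\alpha_i$, because $|\log(\gamma/\beta)|$ has a uniformly bounded exponential moment. The multinomial step does not involve the parameter. Thus each neutral transition has a likelihood ratio with bounded conditional $L^p$ norm, uniformly in $x$ and $h$.

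To include selection, fix $\Lambda\ge1+\sup_{\Theta\times\Delta}|U|$. Let $\mathcal P$ be a unit-rate Poisson set in $[0,1]$. Generate the stationary neutral process as above at the times $\{\tau_j\}\cup\mathcal P$, and weight its law by
$$
\frac{e^{1-\Lambda}}{\int e^Wd\pi}\;e^{(W(X_0)+W(X_1))/2}\prod_{s\in\mathcal P}\big(\Lambda-U(X_s)\big).
$$
Averaging over $\mathcal P$ and using (1) shows that $(X_{\tau_j})$ then has its law under selection.

The weight is at least $c$ at real parameters. At nearby complex parameters it is holomorphic, with modulus at most $C^{1+\#\mathcal P}$. The likelihood ratio of the enlarged experiment therefore has absolute $p$-th moment at most $\mathbb E\,C^{m+1+\#\mathcal P}$, with the expectation taken under the Poisson law. This is bounded.

(2) Let $k_\eta(x,\xi)$ be the time-one transition density under $\eta$, with respect to $\pi_\vartheta$. By (2) without data and stationarity, $H^{-1}\le k_\vartheta\le H$. By part 1 and Hölder's inequality, $\eta\mapsto k_\eta$ is holomorphic and bounded in $L^p(\pi_\vartheta\otimes\pi_\vartheta)$, where we take $p\ge2$.

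Let $\mathsf P_\eta$ be the corresponding operator on $L^2(\pi_\vartheta)$. By analytic continuation, $\mathsf P_\eta1=1$. So $\mathsf P_\eta$ is block triangular for the decomposition into constants and mean-zero functions. Its second diagonal block has norm at most $1-1/H$ at $\eta=\vartheta$, and hence at most $1-1/(2H)$ nearby. All powers of $\mathsf P_\eta$ are therefore uniformly bounded.

For $g\ge2$, the time-$g$ density consequently satisfies
$$
|k_\eta^{(g)}(x,\xi)|\le C\,\|k_\eta(x,\cdot)\|_2\,\|k_\eta(\cdot,\xi)\|_2 .
$$
It is thus holomorphic and bounded in $L^p$, uniformly in $g$. Since $H^{-1}\le k_\vartheta^{(g)}\le H$, the claim follows.

(3) Let $\mathcal A_\vartheta$ be the generator with selection. For $i\in\mathcal U$ and $0<\kappa<\min_\Theta\alpha_i-1$,
$$
x_i^{\kappa}\,\mathcal A_\vartheta x_i^{-\kappa}\le-\frac{\kappa(\alpha_i-1-\kappa)}{2x_i}+C.
$$
So $X_{t,i}^{-\kappa}\exp(c\int_0^tds/X_{s,i}-Ct)$ is a nonnegative local supermartingale. It follows that $X_i$ does not hit $0$, and that $\mathbb E\exp(c\int_0^1ds/X_{s,i})\le C$.

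Put $f=\log(d\pi_\eta/d\pi_\vartheta)$, so that $\mathcal A_\eta=\mathcal A_\vartheta+\frac12\Gamma(f,\cdot)$. Girsanov's theorem, localized away from the faces $x_i=0$ for $i\in\mathcal U$, gives the likelihood ratio
$$
\exp\Big\{\tfrac12f(X_0)+\tfrac12f(X_1)-\int_0^1\big(\tfrac12\mathcal A_\vartheta f+\tfrac18\Gamma(f)\big)(X_s)\,ds\Big\}.
$$
For complex $\|\eta-\vartheta\|<\delta$, the exponent has modulus at most
$$
C\delta\Big(1+\sum_{i\in\mathcal U}\Big(|\log X_{0,i}|+|\log X_{1,i}|+\int_0^1\frac{ds}{X_{s,i}}\Big)\Big).
$$
Choosing $\delta$ small gives the $L^p$ bound. ∎

### 6.2 Derivatives of the likelihood

Divide the time from the first occupied interval to the last into at most $2T$ **blocks**: the occupied intervals, and the maximal gaps between them. Define complete data $\xi_b$ for block $b$ as follows.

- For a gap, $\xi_b$ is the pair of endpoint values of $X$.
- For an occupied interval, $\xi_b$ is the path of $X$ if the first alternative of (R) holds. Otherwise it consists of the values of $X$ at the endpoints and sampling times.

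The law of $Y$ given $(\xi_b)$ does not involve the parameter.

By the Markov property, the complete log-likelihood is $\sum_b\zeta_b$. Here $\zeta_b$ is the conditional log-likelihood of $\xi_b$ given its initial point, except that $\zeta_1$ also includes the initial law. By Lemma 9 and Cauchy's estimates, the derivatives of $\zeta_b$ of orders 1, 2 and 3 at $\vartheta$ are bounded in every $L^p(\mathbb P_\vartheta)$.

The likelihood ratio of $Y$ is the conditional expectation of the complete likelihood ratio. Lemma 9, with $p$ large, justifies differentiating this identity. With primes denoting derivatives in a fixed unit direction,
$$
\begin{aligned}
\ell'&=\sum_b\mathbb E[\zeta_b'\mid Y],\\
\ell''&=\sum_b\mathbb E[\zeta_b''\mid Y]+\sum_{b,e}\operatorname{Cov}(\zeta_b',\zeta_e'\mid Y),\\
\ell'''&=\sum_b\mathbb E[\zeta_b'''\mid Y]+3\sum_{b,e}\operatorname{Cov}(\zeta_b'',\zeta_e'\mid Y)+\sum_{b,e,j}\operatorname{Cum}(\zeta_b',\zeta_e',\zeta_j'\mid Y).
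\end{aligned}
$$

**Lemma 10.** Under (R), with all derivatives and expectations taken at $\vartheta$,
$$
\mathbb E\|\nabla\ell\|^p\le C_pT^{p/2},\qquad \mathbb E\|\nabla^2\ell+\mathcal I(\vartheta)\|=o(T),\qquad\mathbb E|\ell'''|\le CT.
$$

*Proof.* The $\zeta_b'$ are martingale differences. The first bound follows from Burkholder's and Jensen's inequalities.

Suppose $f$ and $g$ depend on complete data lying on opposite sides of $m$ consecutive blocks. By (M) and the covariance inequality for $\phi$-mixing sequences,
$$
|\operatorname{Cov}(f,g\mid Y)|\le2\varrho^{m/2}\,\mathbb E[f^2\mid Y]^{1/2}\,\mathbb E[g^2\mid Y]^{1/2}. \tag{17}
$$
The same holds without conditioning. In that case $f$ and $g$ may also depend on the observations in their blocks.

A third cumulant is the covariance of any one centred variable with the product of the other two. Splitting at the largest gap between indices, each term of $\ell'''$ has $L^1$ norm exponentially small in the diameter of its index set. Summing gives the third bound.

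For the second bound, let $f$ depend on a run of consecutive blocks. Let $Y^{\rm loc}$ be the observations within $m$ blocks of that run. Delete the other observations first on the left and then on the right. By (M), used forwards and then backwards, the conditional law of the complete data in the run changes by at most $2\varrho^m$ in total variation. By Cauchy–Schwarz and Jensen, for $p\ge2$,
$$
\big\|\mathbb E[f\mid Y]-\mathbb E[f\mid Y^{\rm loc}]\big\|_{L^p}\le C\varrho^{m/2}\|f\|_{L^p}. \tag{18}
$$

In $\ell''$, discard the terms with $|b-e|>m$. In each remaining term, condition only on the observations within $2m$ blocks of $b$. By (17) and (18), the total $L^2$ error is at most $CTm\varrho^{m/2}$.

What remains is a sum of at most $2T$ variables. Each has $L^2$ norm at most $Cm$ and depends on at most $4m+1$ consecutive blocks. By unconditional mixing, the sum has variance at most $Cm^3T$. Taking $m=\lceil T^{1/6}\rceil$ gives $\operatorname{Var}(\ell'')=o(T^2)$. Since $\mathbb E\nabla^2\ell=-\mathcal I(\vartheta)$, the second bound follows by polarization. ∎

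### 6.3 Identification

**Lemma 11.** There is an $r$ such that, under (D$_r$), some statistic $\Psi(Y)\in\mathbb R^q$ satisfies, for all $\vartheta,\eta\in\Theta$ and $s>0$,
$$
(\eta-\vartheta)\cdot(\mathbb E_\eta\Psi-\mathbb E_\vartheta\Psi)\ge cT\|\eta-\vartheta\|^2,\qquad\mathbb P_\vartheta\big(\|\Psi-\mathbb E_\vartheta\Psi\|>s\sqrt T\big)\le Ce^{-cs^2}.
$$
For genic selection with $\mathcal U=\emptyset$, one may take $r=1$.

*Proof.* The laws $\pi_\vartheta$ form a minimal exponential family with sufficient statistic $S(x)=((w_l(x))_l,(\log x_i)_{i\in\mathcal U})$. Its covariance is uniformly positive definite on $\Theta$.

All the $\pi_\vartheta$ are bounded by a multiple of one Dirichlet law. We can therefore approximate $S$ by a vector $\mathsf p$ of polynomials, in $L^2(\pi_\vartheta)$ and uniformly in $\vartheta$. The Jacobian of $\vartheta\mapsto\int\mathsf p\,d\pi_\vartheta$ is $\operatorname{Cov}_\vartheta(\mathsf p,S)$. For a good enough approximation, its symmetric part is uniformly positive definite.

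On $\Delta$ we may take $\mathsf p$ homogeneous, of some degree $r_1$. Then $\mathsf p(x)$ is the mean of a fixed function $\psi$ of $r_1$ independent draws from $x$.

Evaluate $\psi$ instead on $r_1$ individuals sampled within time $\delta$ of one another. Since $\mathbb E\|X_s-X_t\|\le C|s-t|^{1/2}$, its mean converges uniformly to $\int\mathsf p\,d\pi_\vartheta$ as $\delta\to0$. By Lemma 9(1), these means have uniformly bounded second derivatives in $\vartheta$. Their first derivatives therefore converge uniformly too. Fix $\delta$ small enough that the Jacobian still has uniformly positive definite symmetric part.

Put $r=r_1\lceil1/\delta\rceil$. A unit interval with $r$ individuals contains $r_1$ of them within time $\delta$. Let $\Psi$ be the sum of one such statistic $\psi$ from each of these intervals. Integrating the Jacobian along the segment from $\vartheta$ to $\eta$ gives the first inequality.

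Reveal the complete data and the observations block by block. By (M) without conditioning, the Doob martingale of $\Psi$ has bounded increments. Azuma's inequality gives the second inequality.

In the genic case $S$ is linear, so $\mathsf p=S$ and $r=r_1=1$ suffice. ∎

For a unit vector $v$, Lemma 11 gives
$$
cT\le\operatorname{Cov}(v\cdot\Psi,\ v\cdot\nabla\ell)\le C\sqrt T\,(v^\top\mathcal Iv)^{1/2}.
$$
With Lemma 10, this proves $cT\,\mathrm{Id}\preceq\mathcal I\preceq CT\,\mathrm{Id}$.

### 6.4 Local asymptotic normality

Fix $u$ and put $\varphi(s)=\ell(\vartheta+su/\sqrt T)-\ell(\vartheta)$. By a change of measure and Lemma 10,
$$
\mathbb E_\vartheta\int_0^1e^{\varphi(s)}|\varphi'''(s)|\,ds\le C\|u\|^3/\sqrt T.
$$
Also $\varphi'(0)$ and $\varphi''(0)$ are bounded in probability.

Suppose that $|\varphi'(0)|+|\varphi''(0)|\le\kappa$, and that the integral is less than $\epsilon e^{-\kappa-1}$ with $\epsilon<1$. As long as $\varphi\ge-\kappa-1$ on $[0,s]$, the second-order Taylor remainder at $s$ is less than $\epsilon$. This in turn forces $\varphi(s)>-\kappa-1$. By continuity, the remainder is less than $\epsilon$ up to $s=1$. Hence, uniformly for $\vartheta$ near $\vartheta_0$,
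$$
\ell(\vartheta+u/\sqrt T)-\ell(\vartheta)=\frac{u\cdot\nabla\ell(\vartheta)}{\sqrt T}-\frac{u^\top\mathcal I(\vartheta)u}{2T}+o_{\mathbb P_\vartheta}(1). \tag{19}
$$

Put $\vartheta_u=\vartheta_0+u/\sqrt T$. Applying (19) at $\vartheta_u$ in the direction $-u$ shows that $\ell(\vartheta_u)-\ell(\vartheta_0)$ is tight under $\mathbb P_{\vartheta_u}$. Thus $\mathbb P_{\vartheta_u}$ is contiguous to $\mathbb P_{\vartheta_0}$.

Consider any subsequence along which $\mathcal I/T\to\mathcal I_\infty$ and $\nabla\ell(\vartheta_0)/\sqrt T\Rightarrow\Xi$. Le Cam's first lemma gives $\mathbb E\exp(u\cdot\Xi-\frac12u^\top\mathcal I_\infty u)=1$ for every $u$. So $\Xi\sim\mathcal N(0,\mathcal I_\infty)$. It follows that $\mathcal I^{-1/2}\nabla\ell(\vartheta_0)\Rightarrow\mathcal N(0,\mathrm{Id})$, which with (19) proves part 1.

### 6.5 Maximum likelihood and the posterior

For $u\in\sqrt T(\Theta-\vartheta_0)$, let $\mathcal Z(u)=e^{\ell(\vartheta_u)-\ell(\vartheta_0)}$. Let
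$$
\mathcal Z_0(u)=\exp\big(u\cdot\nabla\ell(\vartheta_0)/\sqrt T-u^\top\mathcal Iu/(2T)\big).
$$
The event
$$
\mathcal E=\big\{\|\nabla\ell(\vartheta_0)\|+\|\Psi-\mathbb E_{\vartheta_0}\Psi\|\le\kappa\sqrt T\big\}
$$
has $\mathbb P_{\vartheta_0}$-probability at least $1-C/\kappa^2$. By Lemma 11, $\mathbb P_{\vartheta_u}(\mathcal E)\le C_\kappa e^{-c\|u\|^2}$. Fix $p>q$. A change of measure, Cauchy–Schwarz and Lemma 10 give
$$
\mathbb E_{\vartheta_0}\Big[\mathbf 1_{\mathcal E}\,\mathcal Z(u)\big(1+\|\nabla_u\log\mathcal Z(u)\|^p\big)\Big]\le C_\kappa e^{-c\|u\|^2}. \tag{20}
$$

*Part 2.* The bound (20) controls the local $W^{1,p}$ norms of $\mathcal Z^{1/p}$. The sets $\sqrt T(\Theta-\vartheta_0)$ satisfy a uniform cone condition, so the Sobolev–Morrey embedding applies with uniform constants. It shows that $\mathbb E_{\vartheta_0}[\mathbf 1_{\mathcal E}\sup_{\|u\|>R}\mathcal Z(u)]\to0$ as $R\to\infty$, uniformly over the designs. Since $\mathcal Z(0)=1$, the sequence $\sqrt T(\hat\vartheta-\vartheta_0)$ is tight.

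The embedding also gives stochastic equicontinuity on bounded sets. By (19), $\mathcal Z-\mathcal Z_0\to0$ in probability, uniformly on bounded sets. The function $\log\mathcal Z_0$ is a uniformly concave quadratic, so
$$
\hat\vartheta=\vartheta_0+\mathcal I^{-1}\nabla\ell(\vartheta_0)+o_P(T^{-1/2}).
$$

*Part 3.* Let $\varpi$ be the prior density. Put $\mathcal Z_1(u)=\mathcal Z(u)\varpi(\vartheta_u)/\varpi(\vartheta_0)$, extended by zero. For fixed $u$, contiguity makes $\mathcal Z(u)$ uniformly integrable. Hence (19) gives
$$
\mathbb E_{\vartheta_0}\big[\mathbf 1_{\mathcal E}|\mathcal Z_1(u)-\mathcal Z_0(u)|\big]\to0.
$$
By (20) and $\mathcal I\succeq cT\,\mathrm{Id}$, this expectation is at most $C_\kappa e^{-c\|u\|^2}$. Dominated convergence, followed by $\kappa\to\infty$, gives $\int|\mathcal Z_1-\mathcal Z_0|\,du\to0$ in probability. Since $\int\mathcal Z_0\,du\ge c$, we may normalize both functions. Together with part 2, this proves part 3.

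*The converse.* The bound $\mathcal I(\vartheta)\preceq CT\,\mathrm{Id}$ uses only (R). Integrating along a segment, the Hellinger distance between the laws of $Y$ under $\vartheta$ and $\eta$ is at most $C\sqrt T\|\vartheta-\eta\|$. If $T$ is bounded along a subsequence, two sufficiently close distinct parameters give laws within total variation $1/2$ along that subsequence. No estimator is consistent at both. ∎

### 6.6 The information lost by sampling

Theorems 1 and 2 also compare any design with the ideal experiment of [16], in which the whole path is observed.

**Corollary 12.** Suppose the mutation rates are known and the design lies in $[0,L]$. Let $\mathcal I_{\rm path}$ be the Fisher information for $\sigma$ in the path $(X_t)_{0\le t\le L}$. Then
$$
0\preceq\mathcal I_{\rm path}-\mathcal I\preceq C\Big(1+\int_0^L\frac{dt}{N(t)}\Big)\mathrm{Id}.
$$

*Proof.* The difference is the expected conditional covariance, given $Y$, of the path score. By (1), this score is a bounded term minus $\int_0^L\nabla_\sigma U(X_t)\,dt$. Each component $f$ of $\nabla_\sigma U$ is Lipschitz in $\sqrt x$. By (M) and Theorem 2,
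$$
|\operatorname{Cov}(f(X_s),f(X_t)\mid Y)|\le Ce^{-c|t-s|}\big(N(s)N(t)\big)^{-1/2}.
$$
Integrate over $s$ and $t$. ∎

In particular, if one individual is sampled every $h$ time units, the fraction of the information about selection that is lost is $O(\sqrt h+1/L)$. Single reads therefore achieve the efficiency of continuous, error-free observation as $h\to0$ and $L\to\infty$, with no condition linking the two limits.
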